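# Can a causal time step be subdivided?

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum cellular automaton (QCA) prescribes the evolution only at integer times. We ask whether a time-independent Hamiltonian can fill the gaps without destroying locality. For the fractal Clifford QCA on a ring of $L$ qubits, every generating Hamiltonian carries a fixed part of some single-qubit operators over a distance $L/36$ within one time step. For Clifford QCAs in any dimension we prove a rigidity theorem: on the operators that commute with all gliders, every weakly local symmetry is Clifford. Consequently, a local interpolation can exist only if every eigenvalue of the phase-space matrix has a power that is a monomial. This holds however slowly the tails decay, and needs no locality hypothesis if the interpolation is translation invariant. We determine all weakly local symmetries of the fractal QCA and find that it has no weakly local root. In contrast, translation-invariant quasi-free fermionic QCAs have generators decaying at least as $1/r$ in every dimension.

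## I. Introduction

A QCA is a lattice dynamics in discrete time with a strict light cone [2,3]. Its one-step unitary $W$ has many logarithms $H$, and each provides an evolution $e^{-iHt}$ between integer times. To treat the QCA as an ordinary Hamiltonian system, one needs one of these evolutions to be local.

Zimborás, Farrelly, Farkas and Masanes [1] examined this question in one dimension. For a fractal Clifford QCA taken from [4], they showed that each Pauli coefficient of any generator reappears on a longer string. For quasi-free fermions, they constructed generators with exponential or $1/r$ decay. In this work we strengthen both results and extend them to all dimensions.

We start with the fractal QCA (Section II). Equalities between coefficients do not bound them from below, and we show that all coefficients of the principal logarithm vanish as $L\to\infty$. We therefore measure locality by the total weight of an operator at long distance. For every generator, we bound this weight below by a constant at a distance proportional to $L$. The bound applies both to the couplings and to the evolution at intermediate times, and a version of it survives non-Clifford perturbations.

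We then consider all translation-invariant Clifford QCAs on qudits of prime dimension (Section III). The main result, Theorem 2, classifies the action of their symmetries outside the glider sector. It excludes continuous-time evolutions even when no convergent expansion of the Hamiltonian is available. The strategy comes from classical algebraic dynamics, where Ledrappier's multi-point identities [5] lead to the rigidity theorems of Kitchens and Schmidt [6] and Bhattacharya [7].

Finally, we show that quasi-free fermions have no such obstruction in any dimension (Section IV).

## II. The fractal QCA

### A. Description of the model

Take $L$ qubits on a ring. Pauli strings $\sigma_u$ are labelled by vectors $u\in V=(\mathbb F_2[x]/(x^L-1))^2$, whose components record the $X$ and $Z$ factors. Multiplication by $x$ is translation, and $\sigma_u\sigma_v\propto\sigma_{u+v}$. The model $\alpha(A)=W^\dagger AW$ is defined by

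$$\alpha(Z_r)=X_r,\qquad \alpha(X_r)=X_{r-1}Y_rX_{r+1}.$$

Thus $\alpha(\sigma_u)=\pm\sigma_{Mu}$, where

$$M=\begin{pmatrix}\xi&1\\1&0\end{pmatrix},\qquad \xi=x^{-1}+1+x .$$

We have $M+M^{-1}=\xi$. Squaring is additive in characteristic two, so whenever $m$ is a power of two,

$$M^m+M^{-m}=x^{-m}+1+x^m. \tag{1}$$

Let $\tau$ be the normalized trace and $\|A\|_2^2=\tau(A^\dagger A)$. The Pauli strings are orthonormal, and $\mu(A)$ denotes the largest modulus of a Pauli coefficient of $A$. For a subgroup $S\subset V$, let $E_SA$ be the part of $A$ carried by strings in $S$. The map $E_S$ is a conditional expectation, so it does not increase the operator norm.

When $S$ consists of the strings supported at distance less than $\ell$ from site $r$, we write

$$\operatorname{tail}_{r,\ell}(A)=\|A-E_SA\|_2 .$$

A Lieb–Robinson bound of any shape implies decay of these tails for evolved single-site operators.

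### B. Small coefficients do not imply locality

Write a generator as $H=\sum_u h_u\sigma_u$. The locality criterion of [1] asks for a decreasing bound $|h_u|\le f(\operatorname{diam}u)$. The following lemma is proved in Appendix A.

**Lemma 1.** If $H$ is the generator of $W$ with spectrum in $(-\pi,\pi]$, then $\max_u|h_u|\to0$ as $L\to\infty$.

Since $\operatorname{diam}u<L$, this generator meets the criterion with a single function $f\to0$ for all $L$. A size-independent obstruction must therefore involve many coefficients together.

### C. A five-point identity

The next lemma resembles the Fourier analysis of linearity tests [8]. Its proof also applies verbatim to the qudit systems of Section III.

**Lemma 2.** Let $s\ge3$, and let $S_1,\dots,S_s$ be finite subgroups of $V$. Assume that if $w_1+\dots+w_s=0$ with $w_j\in S_j$ and one $w_j$ vanishes, then all vanish. Let $B_1,\dots,B_s$ be unitaries whose product is a multiple of the identity, with $\|B_j-E_{S_j}B_j\|_2\le\epsilon$. Then

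$$\prod_{j=3}^s\mu(B_j)\ \ge\ 1-\tfrac12 s(s+1)\epsilon^2 .$$

*Proof.* Put $B_j'=E_{S_j}B_j$ and $\Delta_j=B_j'-B_j$. Let $b_j(w)$ be the coefficients of $B_j$.

The solutions of $\sum_j w_j=0$ form a group on which each coordinate is injective. Summing over this group and applying Cauchy–Schwarz to the first two factors gives

$$|\tau(B_1'\cdots B_s')|\le\sum\prod_{j=1}^s|b_j(w_j)|\le\prod_{j=3}^s\mu(B_j).$$

For a lower bound, expand $\prod_j(B_j+\Delta_j)$. The term without any $\Delta$ has trace of modulus one. Since $B_1\cdots B_s$ is a scalar, the term containing only $\Delta_j$ has trace of modulus $|\tau(B_j^\dagger\Delta_j)|=\|\Delta_j\|_2^2\le\epsilon^2$.

Group the remaining terms by the positions $i<j$ of their first and last $\Delta$. Each group sums to

$$B_1\cdots B_{i-1}\,\Delta_i\,B'_{i+1}\cdots B'_{j-1}\,\Delta_j\,B_{j+1}\cdots B_s,$$

whose trace has modulus at most $\|\Delta_i\|_2\|\Delta_j\|_2\le\epsilon^2$. There are $s+\binom s2$ error terms in total. ∎

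**Lemma 3.** Let $m$ be a power of two with $9m\le L$, and put $q=4m$. Let $S$ consist of the strings supported at distance less than $m/2$ from a site $r$. If $u_1,\dots,u_5\in S$ satisfy

$$x^qu_1+x^{-q}u_2+u_3+M^qu_4+M^{-q}u_5=0,$$

then they are all equal.

*Proof.* Take $r=0$ and put $w=u_4+u_5$. By (1), the equation reads $M^qw=v$, where

$$v=x^q(u_1+u_5)+x^{-q}(u_2+u_5)+(u_3+u_5).$$

Let $N=M^m$ and $\eta=x^{-m}+1+x^m$. From $N^2=\eta N+1$ we get $\eta N^4=\eta^4N+\eta^3+\eta$. Hence

$$(\eta^3+\eta)w=\eta v+\eta^4Nw .$$

The right side is supported at distance less than $3m/2$ from $\{0,\pm4m\}$. As $L\ge9m$, it vanishes at all sites at distance less than $m/2$ from $2m$.

The left side is $\sum_{j=\pm1,\pm2,\pm3}x^{jm}w$, a sum with disjoint supports, and on those sites it equals $x^{2m}w$. Therefore $w=0$, and so $v=0$. The three terms of $v$ have disjoint supports, so each vanishes. ∎

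### D. No local interpolation

**Theorem 1.** Let $L\ge9$, and let $H$ be any Hermitian operator with $e^{-iH}=W$. Write $A(t)=e^{iHt}Ae^{-iHt}$.

**(a)** For at least $L/3$ sites $r$ there is a time $t\in(0,1)$ with
$$\operatorname{tail}_{r,L/36}(Z_r(t))>1/5.$$

**(b)** For at least $L/3$ sites $r$, the strings that act both on $r$ and on a site at distance at least $L/36$ from $r$ have total weight
$$\sum h_u^2\ge\pi^2/160.$$

*Proof.* Let $m$ be the largest power of two with $9m\le L$, so that $m/2>L/36$. Fix $r$, and let $q$ and $S$ be as in Lemma 3. By (1),

$$Z_{r+q}\,Z_{r-q}\,Z_r\,\alpha^q(Z_r)\,\alpha^{-q}(Z_r)\propto\mathbb 1. \tag{2}$$

Evolve these five factors to time $t$. This evolution commutes with $\alpha$, so the last three factors have the same value of $\mu$. By Lemma 3, we may apply Lemma 2 with the subgroups $x^qS$, $x^{-q}S$, $S$, $M^qS$, $M^{-q}S$. The result is

$$1-\mu(Z_r(t))^3\le15\max_{r'\in\{r,r\pm q\}}\operatorname{tail}_{r',m/2}(Z_{r'}(t))^2. \tag{3}$$

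For (a), the coefficient of $Z_r$ in $Z_r(t)$ passes continuously from $1$ to $0$ during $t\in[0,1]$. When it equals $1/\sqrt2$, no other coefficient has larger modulus. At that time, the maximum in (3) is at least $(1-2^{-3/2})/15>1/25$.

For (b), use $\mu(Z_r(t))=1-\frac12t^2\|[H,Z_r]\|_2^2+O(t^3)$. Dividing (3) by $t^2$ and letting $t\to0$ gives

$$\|[H,Z_r]\|_2^2\le10\max_{r'}\operatorname{tail}_{r',m/2}([H,Z_{r'}])^2 .$$

The curve $Z_r(t)$ moves on the unit sphere with constant speed $\|[H,Z_r]\|_2$, and it reaches the orthogonal vector $X_r$ at $t=1$. So this speed is at least $\pi/2$. Each squared tail on the right is four times the sum of $h_u^2$ over the strings that anticommute with $Z_{r'}$ and reach distance $m/2$ from $r'$. Hence one of these sums is at least $\pi^2/160$.

In both parts, every triple $\{r,r\pm q\}$ contains a site with the stated property. This gives at least $L/3$ such sites. ∎

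Both statements are optimal up to constants. Distances do not exceed $L/2$, tails of unitaries do not exceed one, and the generator of Lemma 1 has $\sum_uh_u^2\le\pi^2$.

### E. Perturbed models

**Corollary 1.** Let $W'=WP$, where $P$ consists of two layers of arbitrary nearest-neighbour gates, each within $\delta$ of the identity in operator norm. Let $m$ be a power of two with $9m\le L$ and $\delta m^2\le1/6400$. Then every generator of $W'$ has, for at least $L/3$ sites $r$, a time $t\in(0,1)$ with $\operatorname{tail}_{r,m/2}(Z_r(t))>1/10$.

*Proof.* Let $\alpha'$ be the perturbed automorphism. Conjugation by $P^{\pm1}$ changes a contraction on $\ell$ consecutive sites by at most $2\delta(\ell+3)$. Telescoping over $q=4m$ steps gives

$$\|\alpha'^{\pm q}(A)-\alpha^{\pm q}(A)\|\le\kappa:=96\,\delta m^2$$

for contractions $A$ on at most $m$ consecutive sites.

Evolve (2) with the generator of $W'$, and let $\epsilon$ be the largest of the three tails in (3). The evolution now commutes with $\alpha'$. Using the last bound for $A=Z_r$ and for $A=E_SZ_r(t)$, we find that the last two factors lie within $\epsilon+2\kappa$ of the spans of the strings in $M^{\pm q}S$. Lemma 2 then gives

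$$1-\mu(Z_r(t))\le15(\epsilon+2\kappa)^2.$$

The coefficient of $Z_r$ at $t=1$ is at most $8\delta$, so we can again choose $t$ with $\mu=1/\sqrt2$. Since $2\kappa\le0.03$, we obtain $\epsilon>1/10$. ∎

Every generator of a nearby circuit thus reaches distances of order $\min(L,\delta^{-1/2})$.

## III. General Clifford QCAs

### A. Description of the models

Place $n$ qudits of prime dimension $p$ on each site of $\mathbb Z^D$. Following [9], label the Weyl operators $\sigma_u$ by $u\in V=R^{2n}$, where $R=\mathbb F_p[x_1^{\pm1},\dots,x_D^{\pm1}]$. They satisfy $\sigma_u\sigma_v=e^{2\pi i[u,v]/p}\sigma_v\sigma_u$. A translation-invariant Clifford QCA acts as $\alpha(\sigma_u)\propto\sigma_{Mu}$, where $M\in GL_{2n}(R)$ preserves $[\cdot,\cdot]$.

Let $\mathcal M$ be the von Neumann algebra generated by the local observables in the infinite-temperature state $\tau$. Its elements have square-summable Weyl expansions, and its automorphisms preserve $\|\cdot\|_2$. For a subgroup $U\subset V$, let $\mathcal M(U)$ be the subalgebra with coefficients in $U$. Its commutant in $\mathcal M$ is $\mathcal M(U^\perp)$, where $\perp$ refers to $[\cdot,\cdot]$.

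We call an automorphism $\gamma$ of $\mathcal M$ **weakly local** if, for each $u$,

$$\lim_{\ell\to\infty}\ \sup_{a\in\mathbb Z^D}\ \operatorname{tail}_{a,\ell}\big(\gamma^{\pm1}(\sigma_{x^au})\big)=0 .$$

No rate is required. By telescoping products, it suffices to check single-site operators. *Every* automorphism commuting with a finite-index subgroup of translations is weakly local, because the supremum then involves only finitely many square-summable expansions.

A **glider** is a vector $u\neq0$ with $M^ku=x^au$ for some $k\ge1$ and $a\in\mathbb Z^D$. These are the solitons of [10]. Let $V_g$ be their span. We call $V_f=V_g^\perp$ the **fractal sector**. If there are no gliders, then $V_f=V$.

**Lemma 4.** The sector $V_f$ contains no glider. It is nonzero exactly when $M$ has an eigenvalue none of whose positive powers is a monomial $x^a$.

*Proof.* Let $K$ be the fraction field of $R$. Replacing $\alpha$ by a positive power changes neither the gliders nor the eigenvalue condition. Unipotent matrices in characteristic $p$ have finite order. We may therefore assume that $M$ is diagonalizable over the algebraic closure of $K$, and that each eigenvalue with a monomial power is itself a monomial.

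The minimal polynomial is then a product of distinct irreducibles $\phi_i\in K[y]$, and

$$K^{2n}=\bigoplus_iF_i,\qquad F_i=\ker\phi_i(M).$$

Each $F_i$ is a vector space over the field $K_i=K[y]/(\phi_i)$.

The form $\langle u,v\rangle=\sum_a[x^au,v]\,x^a$ extends to a nondegenerate sesquilinear form on $K^{2n}$. On submodules of $V$ it defines the same complements as $[\cdot,\cdot]$. The adjoint of $\phi(M)$ is $\bar\phi(M)$, where the bar inverts $y$ and all the variables $x_j$. So $F_i$ is orthogonal to every summand except one, $F_{i^*}$, for which $\phi_{i^*}$ is $\bar\phi_i$ up to a unit. The bar induces an isomorphism $K_i\to K_{i^*}$.

For a set of indices $I$, write $V_I=V\cap\bigoplus_{i\in I}F_i$. If $I=I^*$, then $V_I^\perp=V_{I^c}$.

Let $I_g$ contain the indices with $\phi_i=y-x^a$ for some $a$. Each of them satisfies $i^*=i$. Gliders have components only in these summands, and they span these summands over $K$. Hence $V_f=V_{I_g^c}$, which proves both claims. ∎

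### B. Symmetries preserve the fractal sector

Throughout this subsection and the next, $\gamma$ is weakly local and commutes with $\alpha$. It then commutes with all powers of $\alpha$, so we keep the normalization and notation of the last proof.

**Lemma 5.** We have $\gamma\mathcal M(V_f)=\mathcal M(V_f)$.

*Proof.* Let $M^ku=x^au$ with $k\ge1$, and suppose that $\sigma_w$ has a coefficient $b\ne0$ in $\gamma(\sigma_u)$. Then $\sigma_{M^{kj}w}$ has a coefficient of modulus $|b|$ in $\gamma(\sigma_{x^{ja}u})$ for every $j$. By weak locality, $M^{kj}w$ is supported within a fixed distance of $ja$.

So $(x^{-a}M^k)^jw$ takes finitely many values, and $w$ is zero or a glider. This shows that $\gamma$ maps $\mathcal M(V_g)$ into itself. The same holds for $\gamma^{-1}$, and we conclude by taking commutants. ∎

### C. Absence of gliders implies rigidity

The spacetime group $\Gamma\cong\mathbb Z^{D+1}$, written multiplicatively, acts on $V$ by $g=x^aM^k$. By Lemma 4, it acts freely on the nonzero vectors of $V_f$.

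A **relation of length $s$** in $U$ consists of nonzero *entries* $u_1,\dots,u_s\in U$ and sequences $g_j^{(m)}\in\Gamma$ such that

$$\sum_{j=1}^sg_j^{(m)}u_j=0\quad\text{for all }m,\qquad g_i^{(m)}\big(g_j^{(m)}\big)^{-1}\to\infty\quad\text{for }i\ne j .$$

**Lemma 6.** Let $U\subset V_f$ be a nonzero $\Gamma$-invariant subgroup with $\gamma\mathcal M(U)=\mathcal M(U)$. Then $U$ contains relations. If $u$ is an entry of a shortest one, then $\gamma(\sigma_u)\propto\sigma_{u'}$, where $u'$ is also an entry of a shortest relation in $U$.

*Proof.* The Cayley–Hamilton theorem gives an identity $\sum_jc_jg_j=0$ on $V$, with distinct $g_j\in\Gamma$ and nonzero $c_j\in\mathbb F_p$. Its $p^m$-th power is $\sum_jc_jg_j^{p^m}=0$. Applied to any nonzero vector of $U$, this is a relation.

Take a shortest relation. Its length is $s\ge3$, because the action is free. Reordering and multiplying through, we may assume that $u=u_s$ and $g_s^{(m)}=1$.

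Fix $0<\epsilon<1$. Choose $\ell$ such that $\operatorname{tail}_{a,\ell}(\gamma(\sigma_{x^au_j}))\le\epsilon$ for all $a$ and $j$. Let $S$ be the finite group of vectors in $U$ supported at distance less than $\ell$ from the origin.

We suppress the index $m$, and write $g_j=x^{a_j}M^{k_j}$ and

$$B_j=\gamma(\sigma_{g_ju_j})\propto\alpha^{k_j}\gamma(\sigma_{x^{a_j}u_j}).$$

The product of these unitaries is a scalar. They belong to $\mathcal M(U)$, so $\|B_j-E_{g_jS}B_j\|_2\le\epsilon$.

For large $m$, the groups $g_jS$ satisfy the hypothesis of Lemma 2. Otherwise, since $S$ is finite, one nonzero tuple $(w_j)$ with a vanishing entry would solve $\sum_jg_jw_j=0$ along a subsequence. Its nonzero entries would form a shorter relation.

Lemma 2 now gives $\mu(\gamma(\sigma_u))\ge1-\frac12s(s+1)\epsilon^2$. The left side does not depend on $m$ or $\epsilon$, so it equals one. Hence $\gamma(\sigma_u)\propto\sigma_{u'}$ for some $u'$.

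Each $g_ju_j$ is also an entry of a shortest relation. The same conclusion therefore gives $B_j\propto\sigma_{g_jw_j}$, with $0\ne w_j\in S$ and $w_s=u'$. Along a subsequence the $w_j$ are constant, and they form a relation of length $s$. ∎

**Theorem 2.** Let $\alpha$ be a translation-invariant Clifford QCA, and let $\gamma$ be a weakly local automorphism commuting with it. Then $\gamma$ permutes the operators $\sigma_v$, $v\in V_f$, up to phases. In particular, if $\alpha$ has no gliders, then $\gamma$ is Clifford and has finite range.

*Proof.* Suppose that $I=I^*$ is a nonempty subset of $I_g^c$ with $\gamma\mathcal M(V_I)=\mathcal M(V_I)$. By Lemma 5, we can start with $I=I_g^c$ unless $V_f=0$, in which case there is nothing to prove.

Let $s$ be the shortest length of a relation in $V_I$, and let $U$ be the span of the entries of all such relations. It is $\Gamma$-invariant. Applying Lemma 6 to $\gamma$ and $\gamma^{-1}$, we see that $\gamma$ permutes the Weyl operators of $U$ up to phases.

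We next identify the $K$-span of $U$. Let $J$ contain the indices $i\in I$ for which the field $K_i$, with its action of $\Gamma$, has a relation of length $s$.

- Multiplying a relation in $K_i$ by any nonzero $v\in F_i$ and clearing denominators gives a relation in $V_I$ of the same length. So $F_i\subset KU$ for $i\in J$.
- Suppose an entry of a shortest relation has a nonzero component in $F_i$. Project onto $F_i$ and apply a $K_i$-linear functional that does not kill this component. Dropping zeros gives a relation in $K_i$ of length at most $s$. By the previous point and minimality, its length is $s$, so $i\in J$.

Thus $KU=\bigoplus_{i\in J}F_i$, and $J$ is nonempty. The isomorphism $K_i\to K_{i^*}$ inverts the elements of $\Gamma$ and so preserves relations. Hence $J=J^*$.

It follows that $\mathcal M(V_{I\setminus J})$ is the commutant of $\mathcal M(U)$ in $\mathcal M(V_I)$. It is therefore preserved by $\gamma$, and we repeat the argument with $I\setminus J$.

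After finitely many steps we have a submodule $U_0\subset V_f$ with $KU_0=KV_f$, whose Weyl operators are permuted by $\gamma$ up to phases. Take any $v\in V_f$. The operator $\gamma(\sigma_v)\in\mathcal M(V_f)$ commutes up to a phase with each $\sigma_w$, $w\in U_0$. Any two strings in its expansion thus differ by an element of $V_f\cap U_0^\perp=0$, so the expansion has a single term.

The same holds for $\gamma^{-1}$. When $V_f=V$, weak locality bounds the supports of the images of single-site Weyl operators, which gives the finite range. ∎

### D. No generators and no continuous symmetries

By a **flow** we mean a one-parameter group of weakly local automorphisms $\gamma_t$ with all $\tau(A\gamma_t(B))$ continuous in $t$.

**Corollary 2.**

**(a)** Every flow commuting with $\alpha$ is trivial on $\mathcal M(V_f)$. Hence, if $M$ has an eigenvalue with no monomial power, no flow satisfies $\gamma_1=\alpha$.

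**(b)** Under the same eigenvalue condition, let $H_L$ generate the local rule of $\alpha$ on tori of side $L\to\infty$. There is no function $f(\ell)\to0$ such that $\operatorname{tail}_{r,\ell}(A(t))\le f(\ell)$ for all $L$, all $|t|\le1$, all sites $r$ and all Weyl operators $A$ at $r$.

**(c)** The QCA $\alpha$ commutes with a nontrivial flow if and only if it has a glider.

*Proof.* (a) Let $v\in V_f$. By Theorem 2, the continuous function $c(t)=\tau(\sigma_v^\dagger\gamma_t(\sigma_v))$ has modulus zero or one. So $\gamma_t(\sigma_v)=c(t)\sigma_v$. As $\sigma_v^p$ is a scalar, $c(t)^p=1$, and therefore $c(t)=1$. If $\gamma_1=\alpha$, every nonzero $v\in V_f$ would be a glider, contrary to Lemma 4.

(b) This follows from Theorem 2 by compactness, as shown in Appendix B.

(c) Without gliders, part (a) applies to all of $\mathcal M$. Conversely, take a glider $u$ and the least $k\ge1$ with $M^ku=\pm x^au$ for some $a$. Let $T_r$ denote translation, and choose $b$ so that $\sigma_u$ and $T_b(\sigma_u)$ have disjoint supports.

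The operator $A=\sigma_uT_b(\sigma_u)^\dagger+\text{h.c.}$ satisfies $\alpha^k(A)=T_a(A)$, because the phases cancel. So the finite-range Hamiltonian $\sum_r\sum_{j=0}^{k-1}T_r\alpha^j(A)$ is invariant under $\alpha$. By minimality of $k$, its terms involve distinct strings and cannot cancel. It generates the required flow. ∎

Tensoring with another Clifford QCA, such as idle ancillas, does not remove an eigenvalue. It therefore cannot evade (a) or (b).

### E. All symmetries of the fractal QCA

**Corollary 3.** On the infinite chain, the weakly local automorphisms commuting with the fractal QCA are exactly the products $\chi T_a\alpha^k$, where $\chi$ is one of four sign changes of the Pauli strings. In particular, $\alpha$ has no weakly local $j$-th root for any $j\ge2$.

*Proof.* The eigenvalues of $M$ satisfy $\lambda+\lambda^{-1}=\xi$. If $\lambda^k=x^a$, then $\lambda=\zeta x^{a/k}$ for a root of unity $\zeta$, and $\lambda+\lambda^{-1}$ has at most two terms. Since $\xi$ has three, there are no gliders.

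By Theorem 2, a symmetry acts as $\sigma_u\mapsto\pm\sigma_{Qu}$. Here $Q$ is additive, has finite range, and commutes with $M$. It also commutes with $M+M^{-1}+1=x+x^{-1}$. Hence $C=Qx-xQ$ satisfies $C=x^{-1}Cx^{-1}$. Iterating this identity pushes the support of $Cu$ arbitrarily far away, so $C=0$ and $Q$ is $R$-linear.

The vector $(0,1)^T$ and its image under $M$ form a basis, so $Q=b+cM$ with $b,c\in R$. Its determinant $b^2+\xi bc+c^2$ is a unit $x^d$. Since $Q$ is symplectic, its adjoint $\bar b+\bar cM^{-1}$ equals its inverse $x^{-d}(b+cM^{-1})$. Thus $\bar b=x^{-d}b$ and $\bar c=x^{-d}c$.

For odd $d$, the terms of $b$ and of $c$ would pair off, and the determinant would vanish at $x=1$. So $d$ is even. After multiplying $Q$ by $x^{-d/2}$, both $b$ and $c$ are polynomials in $\xi$, and

$$b^2+\xi bc+c^2=1.$$

If both are nonzero, their degrees differ, since otherwise the leading term of $\xi bc$ could not cancel. If $\deg b>\deg c$, then $b(b+\xi c)=1+c^2$ shows that $QM=c+(b+\xi c)M$ has smaller maximal degree. If $\deg c>\deg b$, the same holds for $QM^{-1}=(c+\xi b)+bM$. The descent ends at $1$ or $M$. Hence the original $Q$ is $x^aM^k$.

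What remains is a sign change given by a character of $V/(M-1)V\cong R/(\xi)$, a group with four elements. All these products are indeed symmetries. Finally, a $j$-th root would give $(x^aM^k)^j=M$, and the absence of gliders forces $jk=1$. ∎

## IV. Quasi-free fermionic QCAs

A translation-invariant quasi-free QCA on $\mathbb Z^D$ acts on the Majorana operators $a_i$ by a real orthogonal matrix $O$ of finite range. A real antisymmetric $\Lambda$ with $e^\Lambda=O$ gives the generator $H=\frac i4\sum_{ij}\Lambda_{ij}a_ia_j$ [1]. We write $\Lambda_r$ for the block that couples sites separated by $r$.

**Theorem 3.** In every dimension, $\Lambda$ can be chosen translation invariant, with

$$\|\Lambda_r\|\le\frac C{1+|r|},\qquad\sum_{|r|\ge\ell}\|\Lambda_r\|^2\le\frac C\ell .$$

The same bounds hold for $e^{t\Lambda}$ with $|t|\le1$. If the determinant of the symbol $O(k)$ winds along some axis, no translation-invariant quadratic generator improves the exponent in the second bound.

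*Proof.* The symbol is a unitary trigonometric polynomial with $O(-k)=\overline{O(k)}$. For $0<k_1<\pi$, let $\Lambda(k)$ be its principal logarithm. For $-\pi<k_1<0$, put $\Lambda(k)=\overline{\Lambda(-k)}$, and set $\Lambda(k)=0$ on the remaining null set. This defines a bounded real antisymmetric logarithm of $O$.

The graph of $\Lambda(k)$ is definable from polynomials and the restrictions of sine and cosine to a compact interval. Indeed, the principal logarithm is specified by the existence of a unitary diagonalization with angles in $(-\pi,\pi]$. By o-minimality [11], a real function definable in this way is piecewise monotone on each line parallel to an axis, with a uniformly bounded number of pieces.

The entries of $\Lambda(k)$ therefore have uniformly bounded variation on these lines. Integration by parts gives $\|\Lambda_r\|\le C/|r_i|$ for each $i$, which is the first bound.

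Boundedness and bounded variation also give $\int\|\Lambda(k+he_i)-\Lambda(k)\|^2dk\le C|h|$. By Parseval's identity,

$$\sum_r\|\Lambda_r\|^2\,|e^{ihr_i}-1|^2\le C|h| .$$

The average of $|e^{ihr_i}-1|^2$ over $h\in[0,2/\ell]$ is at least one when $|r_i|\ge\ell$. Summing over the axes proves the second bound. The exponential is Lipschitz on anti-Hermitian matrices, so both arguments apply to $e^{t\Lambda(k)}$.

A better exponent would imply $\sum_r|r|\,\|\Lambda_r\|^2<\infty$. On almost every line in the winding direction, $-i\operatorname{tr}\Lambda(k)$ would then be a real lift of $\det O(k)$ in the Sobolev space $H^{1/2}$. A map of the circle with such a lift has degree zero [12], a contradiction. ∎

## V. Relation to other results

Ranard, Walter and Witteveen [13] showed that one-dimensional QCAs of index zero have quasi-local *time-dependent* generators. This is compatible with our results, since the intermediate evolution of such a generator need not commute with $W$.

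Kapustin and Radamovich [10] proved that glider-free Clifford QCAs thermalize large classes of states at almost all times. Corollary 2(c) shows that the same algebraic condition is equivalent to the absence of continuous symmetries.

De Roeck, Hannani and Mehta [14] used the fractal QCA to exclude strictly local conserved quantities for almost every circuit in analytic families. Our results concern a narrower class of circuits, but they allow arbitrarily slow tails and also cover discrete symmetries.

Theorem 2 is a quantum counterpart of the theorem in [6] that measurable conjugacies of irreducible mixing algebraic $\mathbb Z^d$-actions on zero-dimensional groups, $d\ge2$, are affine. Here neither irreducibility nor translation invariance of the symmetry is assumed, and the commutation relations carry the induction in the proof.

Theorem 3 extends the $1/r$ bound of [1] beyond one dimension. For one-dimensional quantum walks, Saigo and Sako [15] showed that an analytic homogeneous interpolation exists exactly when all winding numbers vanish.

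## VI. Outlook

A Clifford QCA with a nonzero fractal sector is not the time-one map of any weakly local flow. The eigenvalue condition we obtained is necessary for an interpolation, and we make no claim that it is sufficient. We have proved the bound linear in $L$ only for the model of Section II, and it is natural to ask whether it holds whenever $V_f\ne0$. It also remains to be seen whether, for a typical non-Clifford perturbation, the distance $\delta^{-1/2}$ in Corollary 1 can be replaced by the system size.

## References

1. Z. Zimborás, T. Farrelly, S. Farkas and L. Masanes, *Does causal dynamics imply local interactions?*, Quantum **6**, 748 (2022).
2. B. Schumacher and R. F. Werner, arXiv:quant-ph/0405174.
3. T. Farrelly, Quantum **4**, 368 (2020).
4. J. Gütschow, S. Uphoff, R. F. Werner and Z. Zimborás, J. Math. Phys. **51**, 015203 (2010).
5. F. Ledrappier, C. R. Acad. Sci. Paris **287**, A561 (1978).
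6. B. Kitchens and K. Schmidt, Invent. Math. **142**, 559 (2000).
7. S. Bhattacharya, Israel J. Math. **137**, 211 (2003).
8. M. Bellare, D. Coppersmith, J. Håstad, M. Kiwi and M. Sudan, IEEE Trans. Inf. Theory **42**, 1781 (1996).
9. D.-M. Schlingemann, H. Vogts and R. F. Werner, J. Math. Phys. **49**, 112104 (2008).
10. A. Kapustin and D. Radamovich, arXiv:2601.00511.
11. L. van den Dries, Bull. Amer. Math. Soc. **15**, 189 (1986); *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998), Ch. 3.
12. H. Brezis and L. Nirenberg, Selecta Math. **1**, 197 (1995).
13. D. Ranard, M. Walter and F. Witteveen, arXiv:2012.00741.
14. W. De Roeck, A. Hannani and R. Mehta, arXiv:2612.44921.
15. H. Saigo and H. Sako, arXiv:1802.01837.

## Appendix A: The principal logarithm

We prove Lemma 1. For a Clifford unitary $U$ with phase-space matrix $N$, the number $|\operatorname{tr}U|^2$ is the trace of conjugation by $U$ on the space of operators. It is therefore at most $|\ker(N-1)|$.

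For $j\ne0$, the determinant $\det(M^j-1)=\operatorname{tr}M^j$ is a monic polynomial of degree $|j|$ in $\xi$. Both components of a vector in $\ker(M^j-1)$ thus obey a linear recurrence of order $2|j|$, and the kernel has at most $2^{4|j|}$ elements. Taking $U=\sigma_uW^j$ gives

$$|\tau(\sigma_uW^j)|\le4^{|j|}\,2^{-L}\quad\text{for all }u. \tag{4}$$

The case $u=0$ shows that the spectral distribution of $W$ converges to the uniform one.

Write $H=g(W)$, where $g(e^{-i\theta})=\theta$ for $\theta\in(-\pi,\pi]$. Let $g_J$ be the Fejér mean of $g$ of order $J$, which has no constant term. By (4), the coefficients of $g_J(W)$ tend to zero uniformly in $u$ for each fixed $J$.

The function $|g-g_J|^2$ is bounded and continuous except at one point. So $\|H-g_J(W)\|_2$ converges to $\|g-g_J\|_{L^2}$, and

$$\limsup_{L\to\infty}\ \max_u|h_u|\le\|g-g_J\|_{L^2}.$$

The right side tends to zero as $J\to\infty$. ∎

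## Appendix B: Finite tori

We prove Corollary 2(b). Suppose that such a function $f$ exists. Identify each torus with a cube centred at the origin, so that its operators belong to $\mathcal M$.

Fix a nonzero $v\in V_f$. Since $Mv\ne v$, for large $L$ the modulus of $\tau(\sigma_v^\dagger\sigma_v(t))$ passes from one to zero during $t\in[0,1]$. Choose $t_L$ at which it equals $1/2$, and let $\gamma_L^\pm$ be the evolutions for the times $\pm t_L$.

Along a subsequence, every coefficient of every $\gamma_L^\pm(\sigma_u)$ converges. The uniform tail bound turns this into convergence in $\|\cdot\|_2$. The operators are uniformly bounded, so the limits preserve products, adjoints and $\tau$. They extend to endomorphisms $\gamma^\pm$ of $\mathcal M$ with uniformly decaying tails.

The maps $\gamma_L^\pm$ are mutually inverse and commute with the torus QCA. These identities pass to the limit, because all the maps are isometries and each $\gamma_L^\pm(\sigma_u)$ is approximated, for all large $L$, by one fixed local operator.

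Thus $\gamma^+$ is a weakly local automorphism commuting with $\alpha$. But $\gamma^+(\sigma_v)$ has a coefficient of modulus $1/2$, which contradicts Theorem 2. ∎
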